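\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Induced Magnetization and Chiral Symmetry Restoration in the Ashkin Teller Model and All Even Clock Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that suppression of non-chiral vortices restores chiral symmetry in the square lattice $\mathbb{Z}_n$ ferromagnet for every even $n\ge4$ and every suppression strength, including complete suppression.
The symmetry in question is a single reflection of the spins.
It is spontaneously broken below a temperature of order $n^{-2}$ and restored above a temperature of order $n^{-1}$, and both bounds are independent of the suppression strength.
We also prove that the suppression, however weak, magnetizes the system at every temperature and confines the order parameter to one wedge of angle $2\pi/n$.
The model therefore has no disordered phase and no U(1) phase, and at most two of its $n$ ordered states survive in the thermodynamic limit.
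\end{abstract}

\maketitle

The core energy of a topological defect is a natural control parameter for a two dimensional ferromagnet.
Raising it makes vortices rare while leaving domain walls free to proliferate, and so can expose phases which vortices would otherwise destroy.
In a discrete ferromagnet, however, the core energy depends on a convention.
If two neighboring spins are antipodal, one must decide which way the spin turns between them, and this choice can decide the phase diagram.

Without suppression, $\mathbb{Z}_n$ ferromagnets are expected to have a massless intermediate phase for $n\ge5$~\cite{jkkn}, and this is a theorem for large $n$~\cite{fs}.
Following work on $n=3$~\cite{br}, Bhattacharya~\cite{source} simulated $n=4$ and $n=6$ with two conventions.
Suppression of standard vortices gave a phase with emergent U(1) symmetry.
Suppression of non-chiral vortices gave instead a phase with restored chiral symmetry, signalled by a change of sign of $\langle\cos n\phi\rangle$, where $\phi$ is the angle of the order parameter.
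From these data, on lattices of side up to 64, it was inferred that the latter phase exists for all even $n$.
We know of no proof for any $n$.
Does the phase survive the thermodynamic limit, and which symmetry does it restore?

In this article we answer both questions for all even $n\ge4$ and all suppression strengths, without any high or low temperature expansion.
We use Wolff's embedding of Ising spins~\cite{wolff} in the form of Edwards and Sokal~\cite{es}.
Bietenholz \emph{et al.}~\cite{bietenholz} found that, in the XY model, a vortex term couples just two embedded spins of a plaquette; Lemma~1 below is the discrete version of their rule.
Reflection clusters have been used as a rigorous tool in Refs.~\cite{aizenman,cap}, and planar percolation arguments for height functions in Ref.~\cite{lammers}.
We take from Glazman, Harel and Zelesko~\cite{ghz} both a percolation theorem and the idea of applying it to a conditional measure.
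The new ingredients are an embedding in which the non-chiral convention becomes a magnetic field of definite sign, and a comparison between the clusters of two adjacent reflection axes.

Let $n=2M\ge4$.
Each vertex of an $L\times L$ periodic square lattice carries a state $s_i\in\{0,\dots,n-1\}$ with angle $\theta_i=2\pi s_i/n$.
The order parameter is $m=L^{-2}\sum_j e^{\mathrm{i}\theta_j}=|m|e^{\mathrm{i}\phi}$.
The non-chiral difference of Ref.~\cite{source} along an edge from $i$ to $j$ is $s_j-s_i-nJ_{ij}$, where
\begin{equation}
J_{ij}=\mathrm{sgn}(s_j-s_i)\,\mathbf{1}\big[|s_j-s_i|>M\big].
\end{equation}
The winding number $\omega^{nc}_p$ of a plaquette $p$ is thus minus the circulation of $J$ around it.
The Hamiltonian is
\begin{equation}
\mathcal{H}=-\sum_{\langle i,j\rangle}\cos(\theta_i-\theta_j)+\lambda\sum_p|\omega^{nc}_p| ,
\label{ham}
\end{equation}
where $\lambda$ is the $\lambda^{nc}$ of Ref.~\cite{source}.
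The value $\lambda=\infty$ forbids non-chiral vortices.
We write $P$ and $\langle\cdot\rangle$ for the Gibbs measure at temperature $T=1/\beta$.

This Hamiltonian is not $\mathbb{Z}_n$ invariant.
For $n=4$, the plaquette $(0,1,2,2)$ has no vortex, while its rotation $(2,3,0,0)$ has one.
It is invariant under the reflection $R:s\mapsto n-1-s$, whose axis $\phi_*=\pi-\pi/n$ lies midway between the states $M-1$ and $M$.
We set
\begin{equation}
e^{-\mathrm{i}\phi_*}m=m_\parallel+\mathrm{i}m_\perp,\qquad \epsilon=\sin(\pi/n),
\end{equation}
so that $R$ fixes $m_\parallel$ and reverses $m_\perp$.
Let $\gamma=\cos(\pi/n)$ if $4$ divides $n$, and $\gamma=1$ otherwise.
Define
\begin{equation}
T_-=\frac{2\epsilon^2}{\ln(1+\sqrt2)},\qquad T_+=\frac{4\epsilon\gamma}{\ln2}.
\end{equation}

\medskip
\noindent\textbf{Theorem.}
\emph{Let $n\ge4$ be even, $0<\lambda\le\infty$ and $0<T<\infty$.
There are $c_1,c_2>0$, depending only on $n,\lambda,T$, such that the following hold.}

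(a) \emph{With probability at least $1-c_2L^{-2}$,}
\begin{equation}
m_\parallel\sin(\pi/n)-|m_\perp|\cos(\pi/n)\ge c_1 .
\label{wedge}
\end{equation}
\emph{On this event $|m|\ge c_1$ and $|\phi-\phi_*|<\pi/n$.}

(b) \emph{If $T<T_-$, then $R$ is spontaneously broken.
With $m_0=[1-\sinh^{-4}(2\epsilon^2/T)]^{1/8}$,}
\begin{align}
\liminf_{L\to\infty}\,\langle m_\perp^2\rangle&\ge\epsilon^2m_0^2,\label{b1}\\
\liminf_{L\to\infty}\,\langle\cos n\phi\rangle&\ge2m_0^2-1.\label{b2}
\end{align}

(c) \emph{If $T\ge T_+$, then $R$ is restored.
As $L\to\infty$, $\langle m_\perp^2\rangle\to0$, $\phi\to\phi_*$ in probability, and $\langle\cos n\phi\rangle\to-1$.}

(d) \emph{If $\lambda=\infty$, the spins lift to a flat surface.
On an event $\mathcal{G}$ of probability at least $1-c_2e^{-c_1L}$ there is an integer function $h\equiv s\pmod n$ with $h_j-h_i=s_j-s_i-nJ_{ij}$ on every edge, and $P(\mathcal{G},|h_i|>r)\le c_2e^{-c_1r}$ for all $i$ and $r\ge0$.}
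\medskip

For the Ashkin Teller ferromagnet ($n=4$), $T_-\approx1.135$ is the critical temperature of the unsuppressed model, and $T_+\approx2.885$.
The two temperatures at which Ref.~\cite{source} displays the order parameter distribution, $1.1$ and $3.0$, therefore fall under (b) and (c) respectively.

We begin by folding the circle of states along an axis $\alpha\in\{M,M-\frac12\}$.
Put $u_i=|s_i-\alpha|\le M$, $\sigma_i=\mathrm{sgn}(s_i-\alpha)$ and $y_i=\sin(\pi u_i/M)\ge0$.
Call an edge \emph{long} if $u_i+u_j>M$ and \emph{short} otherwise.
Both ends of a long edge have $u>0$.

\medskip
\noindent\textbf{Lemma 1.}
\emph{The long edges of a plaquette are none, all four, or a path with two distinct ends $a,c$.
In the first two cases $\omega^{nc}_p=0$.
In the third, $|\omega^{nc}_p|=\mathbf{1}[\sigma_a\ne\sigma_c]$.}

\emph{Proof.}
The two pairs of opposite edges have the same total of $u_i+u_j$, so long and short edges cannot alternate.
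This gives the three cases.
Since $u\le M$, we have $|s_j-s_i|>M$ exactly when the edge is long and the signs are opposite.
Hence
\begin{equation}
J_{ij}=\mathbf{1}[ij\text{ long}]\,(\sigma_j-\sigma_i)/2,
\label{jump}
\end{equation}
and the circulation telescopes. $\square$
\medskip

In the third case we call $ac$ the \emph{link} of the plaquette.
It is a side or a diagonal, and it depends on $u$ only.
The clock energy can be written as
\[
\cos(\theta_i-\theta_j)=\cos\frac{\pi(u_i-u_j)}{M}-y_iy_j(1-\sigma_i\sigma_j).
\]
Given $u$, the signs therefore form an Ising ferromagnet, with coupling $\beta y_iy_j$ on edges and $\beta\lambda/2$ on links.

Attach one bond $e$ to every edge and one to every plaquette.
Set $p_e=1-e^{-2\beta y_iy_j}$ for an edge, $p_e=1-e^{-\beta\lambda}$ for a plaquette with a link, and $p_e=0$ for a plaquette without one.
Given $s$, open each bond whose ends have equal signs independently with probability $p_e$.
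A \emph{cluster} is a component, under open bonds, of the sites with $u>0$.

For $\alpha=M-\frac12$ all signs are unconstrained.
Given the folded variables and the bonds, the clusters then have independent fair signs.

The axis $\alpha=M$ has two special states.
A \emph{null site} has $s=M$, so $u=0$; it has no sign and no open bond.
An \emph{anchor} has $s=0$, so $u=M$.
Its sign is necessarily $-1$, because there is no state $s=n$.
Anchors are invisible to the edge bonds, since $y=0$ there, but links can end on them.
This is how the vortex term acts as a field.
Call a cluster \emph{anchored} if it contains an anchor and \emph{free} otherwise.
Let $\eta$ be the bond configuration and $N(u,\eta)$ the number of free clusters.
Summing over signs gives $(u,\eta)$ the weight
\begin{equation}
2^{N(u,\eta)}\prod_{\langle i,j\rangle}e^{\beta\cos[\pi(u_i-u_j)/M]}\prod_e p_e^{\eta_e}(1-p_e)^{1-\eta_e}.
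\label{weight}
\end{equation}
Given $(u,\eta)$, anchored clusters have sign $-1$ and free clusters have independent fair signs.
Every $u$ with values in $\{0,\dots,M\}$ has positive probability, even at $\lambda=\infty$, so folding removes the hard constraint.
From now on $u,\sigma,y,\eta$ refer to $\alpha=M$, and we put
\[
\delta=2^{-25}e^{-24\beta}(M+1)^{-4}(1-e^{-\beta\lambda})>0 .
\]

\noindent\textbf{Lemma 2.}
\emph{Let $S$ be a nonempty set of corners of a plaquette $p$.
Condition on $u$ outside $S$ and on all bonds whose edge or plaquette is disjoint from $S$.
Then any assignment of $u$ on $S$ that gives $p$ a link occurs, with this link open, with probability at least $\delta$.}

\emph{Proof.}
At most 12 edges and 9 plaquettes meet $S$.
As the unconditioned variables vary, the product of exponentials in (\ref{weight}) changes by at most a factor $e^{24\beta}$.
Each site of $S$ adds at most one free cluster and each bond removes at most one, so $N$ changes by at most $4+21$.
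For each of the at most $(M+1)^4$ assignments, the Bernoulli factors of the unconditioned bonds sum to $1$.
If the link of $p$ is required to be open, they sum to $1-e^{-\beta\lambda}$. $\square$
\medskip

Next we show that free clusters are small.
Fix a site $o$ and let $B_r$ be the square of radius $r$ around it.
Let $A_r$ be the event that the cluster of $o$, formed with the edges and plaquettes inside $B_r$, reaches the boundary of $B_r$ and contains no anchor.
Every bond with an end in $B_{r-1}$ lies inside $B_r$.
Hence $A_{r+1}\subset A_r$, and $A_r$ occurs whenever the full cluster of $o$ is free and reaches distance $r$.

\medskip
\noindent\textbf{Lemma 3.}
\emph{$P(A_r)\le(1-\delta)^{r-1}$ for $1\le r\le L/3$ and $L\ge6$.}

\emph{Proof.}
Reveal $u$ and $\eta$ inside $B_r$, and suppose that $A_r$ holds.
Choose a boundary site $a$ of $B_r$ in the cluster of $o$, so that $u_a\ge1$.
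Let $a'$ be a neighbor of $a$ along one side of $B_r$.
Complete $aa'$ to the plaquette $(a,b,d,a')$ with $b,d$ outside $B_r$.

If $aa'$ is short, take $u_b=M$ and $u_d=0$.
The only long edge is then $ab$, so the link joins $a$ to the anchor $b$.
If $aa'$ is long, then $u_{a'}\ge1$, and we take $u_b=0$ and $u_d=M$.
The long edges are then $aa'$ and $a'd$, so the link joins $a$ to the anchor $d$.

By Lemma~2 with $S=\{b,d\}$, the chosen values and an open link occur with conditional probability at least $\delta$.
They exclude $A_{r+1}$, so $P(A_{r+1})\le(1-\delta)P(A_r)$. $\square$
\medskip

We can now prove (a).
We have $\mathrm{Im}\,m=-L^{-2}\sum_i\sigma_iy_i$.
Given $(u,\eta)$, its mean is
\[
Y=L^{-2}\sum_{i\text{ in an anchored cluster}}y_i,
\]
and its variance is at most $L^{-4}\sum_{\mathcal{C}\text{ free}}|\mathcal{C}|^2$.
By Lemma~3 and translation invariance, the expectation of this last quantity is $O(L^{-2})$.

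To bound $Y$ from below, take $\lfloor L/3\rfloor^2$ plaquettes on a grid of spacing 3, so that no edge or plaquette meets two of them.
Call one of them \emph{good} if $u=(1,M,0,0)$ around it and its link is open.
That link joins the site with $u=1$ to an anchor, so a good plaquette contributes at least $L^{-2}\sin(\pi/M)$ to $Y$.
This is positive because $M\ge2$.
By Lemma~2, the number of good plaquettes dominates a binomial variable with success probability $\delta$.
Thus $Y\ge\delta\sin(\pi/M)/20$ except with probability exponentially small in $L^2$.
Chebyshev's inequality gives $P(\mathrm{Im}\,m<c_1)=O(L^{-2})$ with $c_1=\delta\sin(\pi/M)/40$.

Finally, $\mathrm{Im}\,m=m_\parallel\sin(\pi/n)-m_\perp\cos(\pi/n)$.
By invariance under $R$, the same estimate holds with $m_\perp$ reversed.
The two estimates together give (\ref{wedge}).

We turn to low temperatures and the axis $\alpha=M-\frac12$.
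For this axis we write $v,\rho,\zeta$ in place of $u,\sigma,\eta$.
Then
\begin{equation}
m_\perp=L^{-2}\sum_i\rho_i\sin(\pi v_i/M),
\label{mperp}
\end{equation}
and each sine lies in $[\epsilon,\gamma]$.
Given $v$, every edge coupling is at least $K=\beta\epsilon^2$ and every link is ferromagnetic.
Griffiths' inequality~\cite{griffiths} gives
\[
\langle m_\perp^2\rangle\ge\epsilon^2\Big\langle\Big(L^{-2}\sum_i\rho_i\Big)^2\Big\rangle_{\mathrm{Ising},K}.
\]
The condition $T<T_-$ says that $K$ exceeds the critical Ising coupling $\frac12\ln(1+\sqrt2)$.
The spontaneous magnetization at coupling $K$ is $m_0$~\cite{yang}.
The corresponding random cluster model in an $L\times L$ square contains a cluster of density $m_0-o(1)$ with probability tending to one~\cite{cm}.
The Ising average is therefore at least $m_0^2-o(1)$, which proves (\ref{b1}).

Put $\psi=\phi-\phi_*$.
Since $n$ is even, $\cos n\phi=2\sin^2(n\psi/2)-1$.
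For $0\le t\le1$ the ratio $\sin(tx)/\sin x$ is nondecreasing on $(0,\pi/2]$, because $x\cot x$ decreases.
Take $t=n|\psi|/\pi$ and compare $x=\pi/n$ with $x=\pi/2$.
On the event (\ref{wedge}) this gives
\[
|m_\perp|/\epsilon\le|\sin\psi|/\epsilon\le|\sin(n\psi/2)| .
\]
Hence $\cos n\phi\ge2m_\perp^2/\epsilon^2-1$ on that event, and (\ref{b2}) follows.

The restoration of symmetry in (c) requires both axes.
We will place any infinite $\zeta$ cluster inside a site percolation of density $\frac12$ on a planar graph, built from the axis $M$, and show that this percolation has no infinite cluster.

Let $T\ge T_+$ and $q=1-2^{-1/2}$.
A null site has $v=\frac12$, so an edge touching it is open in $\zeta$ with conditional probability at most
\[
1-e^{-2\beta\epsilon\gamma}\le q .
\]
We can therefore couple $(s,\eta,\zeta)$ with \emph{marks} on the edges as follows.
The marks are independent of each other and of $(s,\eta)$, each has probability $q$, and every $\zeta$-open edge touching a null site is marked.
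To achieve this, use one uniform variable per edge to sample both its mark and its $\zeta$ bond.

Let $\mu$ be any subsequential local limit of this joint law as $L\to\infty$.
It is a translation invariant measure on configurations in $\mathbb{Z}^2$.
By Lemma~3, all free $\eta$ clusters are finite under $\mu$.
Reversing the sign of a free cluster contained in a fixed square is a local map that preserves the law of $(s,\eta)$ on every large torus.
It therefore preserves the limiting law.
So under $\mu$, given $(u,\eta)$, the free clusters still have independent fair signs, independent of the marks.

Call a site \emph{red} if $s>M$, or if it is null and its right or upper edge is marked.
Call the free clusters and the null sites \emph{blocks}.
Distinct null sites use distinct edges, and $1-(1-q)^2=\frac12$.
Thus, given $(u,\eta)$, the blocks are red independently with probability $\frac12$.
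Anchored clusters are never red.

Define a graph $G$, depending only on $u$, by adding two kinds of diagonals to $\mathbb{Z}^2$:
\begin{itemize}
\item every diagonal link for the axis $M$, open or not;
\item for every null site, the diagonal joining its left and lower neighbors.
\end{itemize}
A diagonal of the second kind crosses only the diagonal ending at that null site.
No link ends at a null site, and each plaquette has at most one link.
Hence $G$ is planar.
Every block is connected in $G$.

\medskip
\noindent\textbf{Lemma 4.}
\emph{If there is an infinite $\zeta$ cluster with $\rho=+1$, then there is an infinite red path in $G$.}

\emph{Proof.}
Take an infinite self-avoiding path in the cluster.
All its sites have $s\ge M$.
An end of a link for the axis $M-\frac12$ lies on a long edge, so it has $v>\frac12$.
Thus the links on the path have both ends with $s>M$, and these ends are red.

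Consider a diagonal link $ac$ on the path, in a plaquette $(a,b,c,d)$.
If $s_b>M$ or $s_d>M$, reroute the path through that red corner.
Otherwise each side $ij$ of the plaquette has $s_i>M\ge s_j$, with $i\in\{a,c\}$.
If $s_j<M$, then $v_i+v_j=s_i-s_j=u_i+u_j$.
If $s_j=M$, the side is short for both axes.
The two axes thus have the same long edges in this plaquette.
So $ac$ is also a link for the axis $M$, and it belongs to $G$.

It remains to treat a null site $i$ on the path, other than the first site.
The path uses two edges at $i$, and both are marked.
If $i$ is not red, they are its left and lower edges.
The left neighbor is then red: either it has $s>M$, or it is null and its right edge is marked.
The lower neighbor is red for the same reason.
We bypass $i$ along the diagonal joining these two neighbors.
Deleting the first site leaves an infinite connected red set. $\square$

\medskip
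\noindent\textbf{Lemma 5.}
\emph{Under $\mu$ there is almost surely no infinite red path in $G$.}

\emph{Proof.}
Condition on $(u,\eta)$, delete the anchored clusters, and contract each block to a vertex.
Blocks are finite and connected, so the result is a locally finite planar graph.
Its red vertices form independent site percolation with density $\frac12$.

Theorem~1 of Ref.~\cite{ghz} implies the following: on any infinite, locally finite planar graph, such a percolation has almost surely no infinite cluster, or almost surely infinitely many.
We apply this to each infinite component of our graph, and exclude the second alternative by the argument of Burton and Keane~\cite{bk}.

Suppose it has positive probability.
Then there is a fixed finite $F\subset\mathbb{Z}^2$ which, with positive probability, is a union of blocks, is connected in $G$, and meets three distinct infinite red clusters.
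Given $(u,\eta)$ and the colors outside $F$, all of $F$ is red with probability at least $2^{-|F|}$.
So with positive probability $F$ is a \emph{branch set}: a connected red set whose removal splits its red cluster into at least three infinite parts.

Take a periodic family of disjoint translates of $F$.
By translation invariance, the expected number of branch sets among them in a square of side $\ell$ is at least a constant times $\ell^2$.
After contracting each of these sets to a point, they become trifurcation points.
The counting lemma of Ref.~\cite{bk} bounds the number of such points by the number of sites bordering the square, which is $O(\ell)$.
This is a contradiction for large $\ell$. $\square$
\medskip

Lemmas 4 and 5 exclude infinite $\zeta$ clusters with $\rho=+1$.
The reflection $R$ preserves the law of $(s,\zeta)$ and reverses $\rho$, so all $\zeta$ clusters are finite under $\mu$.
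Let $\mathcal{C}_o$ be the $\zeta$ cluster of $o$.
Since $\mu$ was an arbitrary subsequential limit,
\[
\lim_{k\to\infty}\limsup_{L\to\infty}P(|\mathcal{C}_o|\ge k)=0 .
\]
The $\zeta$ clusters have independent fair signs, so (\ref{mperp}) gives
\[
\langle m_\perp^2\rangle\le L^{-2}\langle|\mathcal{C}_o|\rangle\le kL^{-2}+P(|\mathcal{C}_o|\ge k).
\]
Therefore $\langle m_\perp^2\rangle\to0$.
By (a), $m_\parallel\ge c_1$ with probability tending to one.
Hence $\phi\to\phi_*$ in probability, and $\langle\cos n\phi\rangle\to\cos(n-1)\pi=-1$.
This proves (c).

For (d), let $\lambda=\infty$ and return to the axis $M$, where every link is now open.
By (\ref{jump}), $J=\sum_{\mathcal{C}}J^{\mathcal{C}}$, where the sum runs over the clusters of sign $+1$ and
\[
J^{\mathcal{C}}_{ij}=\mathbf{1}[ij\text{ long}]\,\big(\mathbf{1}_{\mathcal{C}}(j)-\mathbf{1}_{\mathcal{C}}(i)\big).
\]
All these clusters are free.
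The two ends of any link lie in the same cluster, so the telescoping in Lemma~1 shows that $J^{\mathcal{C}}$ has zero circulation around every plaquette.

Let $\mathcal{G}$ be the event that no free cluster reaches distance $\lfloor L/4\rfloor$ from one of its sites.
By Lemma~3, it fails with probability exponentially small in $L$.
On $\mathcal{G}$, each $\mathcal{C}$ has a bounding rectangle $Q_{\mathcal{C}}$ of diameter less than $L/4$, and $J^{\mathcal{C}}$ vanishes on edges outside it.
Thus $J^{\mathcal{C}}$ is the gradient of an integer function $f^{\mathcal{C}}$ that vanishes outside $Q_{\mathcal{C}}$.
We take $h=s-nf$ with $f=\sum_{\mathcal{C}}f^{\mathcal{C}}$.

Only rectangles containing $i$ contribute to $f_i$.
Suppose they all have diameter less than an integer $r\le L/4$, and sum their $J^{\mathcal{C}}$ along the $r$ edges to the right of $i$.
Each edge contributes $0$ or $\pm1$ in total, so $|f_i|\le r$.
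In particular $|f_i|\le L/4$ always holds on $\mathcal{G}$.
If $|f_i|>r$, then some free cluster of diameter $D\ge r$ lies within distance $D$ of $i$.
Lemma~3 therefore gives
\[
P(\mathcal{G},|f_i|>r)\le\sum_{D\ge r}(2D+1)^2(1-\delta)^{D-1}.
\]
This proves (d) and completes the proof of the Theorem.

The Theorem confirms the sign change of $\langle\cos n\phi\rangle$ reported in Ref.~\cite{source}, for every even $n\ge4$.
The large $L$ limit is $-1$ for $T\ge T_+$, while the lower bound (\ref{b2}) tends to $+1$ as $T\to0$, uniformly in $\lambda$.
Part (a) proves the observation made there that full symmetry never returns on heating.
Since $T_+<18.2/n$, the restored phase extends to arbitrarily low temperatures as $n$ grows.
Part (a) also shows that any $\lambda>0$ destroys the unmagnetized U(1) phase of the large $n$ clock model.

The Theorem also corrects the interpretation of these phases.
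Reference~\cite{source} describes an ordered phase with broken $\mathbb{Z}_n$ symmetry, part of which is then restored.
In fact the non-chiral term breaks $\mathbb{Z}_n$ explicitly.
By (a), $R$ is the only nontrivial rotation or reflection of the states that preserves (\ref{ham}), since no other one preserves the wedge.
By (a) and (b), as $L\to\infty$ and then $T\to0$, the order parameter concentrates on the two states $M-1$ and $M$.
Any weight on the other $n-2$ ordered states is a finite size or equilibration effect.
The magnetization that remains at high temperature points in a direction fixed by the labelling of the states.

We have not determined the behavior of $m_\perp$ for $T_-\le T<T_+$.
In particular, we have not shown that there is a single transition, or that it is of Ising type.
We make no claim about the U(1) phase reported under suppression of standard vortices, whose energy keeps the $\mathbb{Z}_n$ symmetry.
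It would be interesting to learn whether tie-breaking rules for other discretized defects also hide a field, since our results show that such a rule can change a phase diagram at every temperature.

\end{document}
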